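\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Periodicity of the octahedron recurrence]{A short proof of the periodicity theorem for the octahedron recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bounded octahedron recurrence propagates the values of a function on a lattice inside $[0,m]\times[0,n]\times\R$. Henriques proved that it has period $m+n$, up to a constant factor and a half turn of the rectangle. We give a short proof that works directly over any semifield and for arbitrary boundary values. We read the recurrence as saying that the transition probabilities of a random walk add up to $1$, and obtain the theorem from a telescoping product.
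\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the {\em bounded octahedron recurrence} of Henriques and Kamnitzer \cite{HK}. It is obtained by confining the recurrence of Robbins and Rumsey \cite{RR},
\[
\begin{split}
f(x,y,t+1)f(x,y,t-1)={}&f(x+1,y,t)f(x-1,y,t)\\
&+f(x,y+1,t)f(x,y-1,t),
\end{split}
\]
to the lattice
\[
\cL:=\big\{(x,y,t)\in\Z^3\,\big|\,0\le x\le m,\ 0\le y\le n,\ x+y+t\text{ even}\big\}.
\]
When $(x,y)$ is on the boundary of the rectangle, the right hand side is replaced by the product of the values at its two neighbors along the boundary. Our purpose is to give a short proof of the following result.

\begin{Theorem}[Henriques {\cite[Theorem 1]{Hen}}]\label{main}
Let $\F$ be a semifield and let $f:\cL\to\F$ be a solution of the bounded octahedron recurrence. Then there exists $c\in\F$ such that
\[
f(x,y,t)=c\cdot f(m-x,n-y,t-m-n)\qquad\text{for all }(x,y,t)\in\cL.
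\]
\end{Theorem}

Henriques derives this from a formula for $f$ as a sum over perfect matchings, which extends one of Speyer \cite{Spe} and takes a long case analysis to establish. That formula is neither used nor reproved here.

Several other proofs are known for closely related systems. For the $Y$-system of type $A\times A$, Volkov \cite{Vol} builds periodic solutions out of determinants and then shows that every regular solution is of that form; see \cite{IIKNS} for the $T$-system version. Szenes \cite{Sze} uses flat connections, and Di Francesco and Kedem \cite{DK} use networks. For birational rowmotion on a rectangle, there are proofs by determinants \cite{GR1,JL1} and by an explicit lattice path formula \cite{MR}. The most elementary earlier argument that we know is that of Grinberg and Roby \cite{GR2}. It first treats the sides of the rectangle by means of sums over paths, and then reaches the interior by a separate argument that requires subtraction.

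The proof below rests on two local facts: an equivalence between two inequalities, \eqref{local}, and an equality between two Laurent monomials, \eqref{balance}. It treats all points of $\cL$ at once. It needs no determinants, no parametrization of the solutions and no normalization of the boundary values. Since it never subtracts, it also needs no passage from fields to semifields.

We recall the recurrence in Section \ref{s:rec}. In Section \ref{s:formula} we state an identity between two cross-ratios and deduce Theorem \ref{main} from it. The identity is proved in Section \ref{s:proof}.

\subsection{Acknowledgements}
We owe two ideas to the literature on rowmotion. The first is that one step of the dynamics translates a sum over paths. This is the role of the conversion lemma of Grinberg and Roby \cite{GR2} and of the chain shifting lemma of Johnson and Liu \cite{JL1}. The second is that such a statement can be proved by planar duality, as Johnson and Liu do in \cite{JL2} using plane trees. We use that duality in the form in which it is known for coalescing random walks \cite{Arr,TW}. Thus Lemmas \ref{dual} and \ref{reverse} together are a chain shifting lemma for the octahedron recurrence.

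What we believe to be new is the choice of paths. Their starting points sweep through the antidiagonals of a rectangle, so that their number grows from zero and returns to zero. As a result, no nontrivial sum over paths ever has to be evaluated.

\section{The Bounded Octahedron Recurrence}\label{s:rec}

As in \cite{Hen}, a {\em semifield} $\F$ is an abelian group, written multiplicatively, equipped with a commutative and associative addition over which the multiplication distributes. Examples are $(\R_{>0},+,\cdot)$ and $(\Z,\max,+)$. No zero element is assumed, and all our sums will be finite and nonempty.

Fix integers $m,n\ge1$, and put
\[
N:=m+n,\qquad R:=\{0,\dots,m\}\times\{0,\dots,n\}.
\]
The {\em level} of $z=(x,y)\in\Z^2$ is $|z|:=x+y$. We write $f(z,t)$ for $f(x,y,t)$, and let $e_1:=(1,0)$, $e_2:=(0,1)$ and $\one:=(1,1)$.

Call a direction $e\in\{e_1,e_2\}$ {\em allowed} at $z\in R$ if both $z+e$ and $z-e$ lie in $R$. Both directions are allowed at an interior point, and neither is allowed at a corner. At any other boundary point, only the direction along the boundary is allowed.

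A function $f:\cL\to\F$ satisfies the bounded octahedron recurrence if the following holds for all $(z,t)\in R\times\Z$ with $|z|+t$ odd. If $z$ is not a corner, then
\begin{equation}\label{rec}
f(z,t+1)f(z,t-1)=\sum_{e\text{ allowed at }z}f(z+e,t)f(z-e,t).
\end{equation}
If $z$ is a corner, and $z',z''$ are its two neighbors in $R$, then
\begin{equation}\label{corner}
f(z,t+1)f(z,t-1)=f(z',t)f(z'',t).
\end{equation}
We fix such a function for the rest of the paper.

\section{A cross-ratio formula}\label{s:formula}

Let $(z,t)\in\cL$, and let $p,q\ge0$ be integers with $z+(p,q)\in R$. Define the {\em cross-ratio}
\[
H_{p,q}(z,t):=\frac{f(z,t)\,f(z+pe_1+qe_2,\,t-p-q)}{f(z+pe_1,\,t-p)\,f(z+qe_2,\,t-q)}.
\]
Its four points lie over the corners of a $p\times q$ rectangle. The next result says that this rectangle can be moved from one corner of $R$ to the opposite one.

\begin{Theorem}\label{cross}
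For every $(p,q)\in R$ and every even integer $\tau$, we have
\[
H_{p,q}(0,0,\tau)=H_{p,q}(m-p,\,n-q,\,\tau+N-p-q).
\]
\end{Theorem}

Six of the eight values in this identity are taken on the boundary, where the recurrence is easy to solve. Doing so gives the periodicity.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma:\Z\to R$ run counterclockwise around the boundary in unit steps, with $\gamma(0)=(0,0)$. For $i,j\in\Z$, put $g(i,j):=f(\gamma(i-j),i+j)$. On the boundary, both \eqref{rec} and \eqref{corner} read
\[
g(i+1,j+1)\,g(i,j)=g(i+1,j)\,g(i,j+1).
\]
Thus $g(i+1,j)/g(i,j)$ does not depend on $j$, and $g$ is a function of $i$ times a function of $j$. In other words, there are $\alpha,\beta:2\Z\to\F$ such that
\begin{equation}\label{wave}
f(\gamma(k),t)=\alpha(t+k)\,\beta(t-k)\qquad\text{whenever $k+t$ is even.}
\end{equation}
Since $\gamma$ has period $2N$, we have $\alpha(i+2N)\beta(-2N)=\alpha(i)\beta(0)$ for all even $i$. So $c:=\alpha(i+2N)/\alpha(i)$ is independent of $i$.

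Now let $(p,q,t)\in\cL$, and take $\tau=t+p+q$. The six boundary points in Theorem \ref{cross} lie over $\gamma(0),\gamma(p),\gamma(-q)$ and $\gamma(N),\gamma(N-q),\gamma(N+p)$. By \eqref{wave},
\begin{align*}
\frac{f(0,0,t+p+q)}{f(p,0,t+q)\,f(0,q,t+p)}&=\frac1{\alpha(t+p-q)\,\beta(t-p+q)},\\
\frac{f(m,n,t+N-p-q)}{f(m,n-q,t+N-p)\,f(m-p,n,t+N-q)}&=\frac1{\alpha(t+p-q+2N)\,\beta(t-p+q)}.
\end{align*}
Theorem \ref{cross} says that $f(p,q,t)$ times the first of these equals $f(m-p,n-q,t+N)$ times the second. Hence
\[
f(m-p,n-q,t+N)=c\cdot f(p,q,t).
\]
Every point of $\cL$ is of the form $(m-p,n-q,t+N)$ with $(p,q,t)\in\cL$, so we are done.
\end{proof}

\section{Proof of Theorem \ref{cross}}\label{s:proof}

We first show that a certain event about walks going up coincides with an event about walks going down. We then use $f$ to attach probabilities to these events, and compute the effect of reversing the walks. Last, we multiply the resulting identities together.

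An even translation of time preserves the recurrence, so we may assume that $\tau=0$. Put
\[
d:=(m-p,n-q),\qquad \ell:=|d|,\qquad Q:=\{0,\dots,p-1\}\times\{0,\dots,q-1\}.
\]
For $s\in\Z$, let $Q_s$ be the set, possibly empty, of points of $Q$ of level $s$.

\subsection{First Step}

A {\em configuration} $\omega$ is a choice of an allowed direction $\omega(z)$ at every point $z\in R$ other than the corners. It defines {\em up walks}, with steps $z\mapsto z+\omega(z)$, and {\em down walks}, with steps $z\mapsto z-\omega(z)$. These walks stay in $R$, and they can be continued until they reach a corner. Let $\Phi(z)$ and $\Psi(z)$ be the points reached from $z$ after $\ell$ steps up and after $\ell$ steps down, respectively.

For $v\in Q$, the only corner that an up walk from $v+\one$ can reach is $(m,n)$, and the only corner that a down walk from $v+d$ can reach is $(0,0)$. In each case the corner is at least $\ell$ steps away. So $\Phi(v+\one)$ and $\Psi(v+d)$ are defined, and we may set
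\begin{align*}
U_s&:=\big\{\omega\,\big|\,\Phi(v+\one)=v+\one+d\ \text{ for all }v\in Q_s\big\},\\
D_s&:=\big\{\omega\,\big|\,\Psi(v+d)=v\ \text{ for all }v\in Q_s\big\}.
\end{align*}

\begin{Lemma}\label{dual}
For every $s\in\Z$, we have $U_{s-1}=D_s$.
\end{Lemma}

\begin{proof}
Write $X(z)$ for the first coordinate of $z$. If $z,z'\in R$ have the same level and are not corners, then
\begin{equation}\label{local}
X\big(z+\omega(z)\big)\le X(z')\iff X(z)\le X\big(z'-\omega(z')\big).
\end{equation}
Indeed, both sides are true if $X(z)<X(z')$, both are false if $X(z)>X(z')$, and both say that $\omega(z)=e_2$ if $z=z'$.

Consider an up walk $z_0,\dots,z_\ell$ and a down walk $z'_\ell,\dots,z'_0$ with $|z_0|=|z'_0|+1$. Applying \eqref{local} to $z_i$ and $z'_{i+1}$, we see that the truth of $X(z_i)\le X(z'_i)$ does not depend on $i$. Comparing $i=\ell$ with $i=0$ gives
\begin{equation}\label{global}
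X(\Phi(z))\le X(z')\iff X(z)\le X(\Psi(z'))\qquad\text{if }|z'|=|z|+\ell-1,
\end{equation}
provided that $\Phi(z)$ and $\Psi(z')$ are defined.

Two points of the same level are equal as soon as one is at most the other in both coordinates. So $U_{s-1}$ and $D_s$ are defined, respectively, by the coordinatewise inequalities
\[
\Phi(u)\le u+d\quad(u\in Q_{s-1}+\one)\qquad\text{and}\qquad v\le\Psi(v+d)\quad(v\in Q_s).
\]
As the two coordinates play symmetric roles, it is enough to show that these two systems are equivalent in the first coordinate. Let $v=(x,y)$ range over the points of level $s$ with $0\le y<q$, and write $u=v+e_2$. In the first coordinate, the two systems are
\begin{align*}
X(\Phi(v+e_2))&\le x+m-p&&\text{for }0<x\le p,\\
x&\le X(\Psi(v+d))&&\text{for }0\le x<p.
\end{align*}
For $0<x<p$, the two inequalities are equivalent by \eqref{global}. The remaining ones, $x=p$ in the first line and $x=0$ in the second, always hold because walks stay in $R$.
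\end{proof}

\subsection{Second Step}

For $|z|+t$ odd and $e$ allowed at $z$, let
\[
w_e(z,t):=\frac{f(z+e,t)\,f(z-e,t)}{f(z,t+1)\,f(z,t-1)}.
\]
The recurrence \eqref{rec} says precisely that $\sum_e w_e(z,t)=1$. For $s\in\Z$ and a nonempty set $E$ of configurations, define
\[
P_s(E):=\sum_{\omega\in E}\ \prod_{z}w_{\omega(z)}\big(z,|z|-2s-1\big),
\]
where $z$ runs over the points of $R$ other than the corners. When $\F=\R_{>0}$, this is the probability of $E$ for independently chosen directions.

We need only one property of $P_s$, which follows in any semifield from distributivity and $\sum_ew_e=1$. If $E$ is defined by prescribing allowed directions at some of the points, then $P_s(E)$ is the product of the weights of the prescribed directions. In particular, $P_s$ takes the value $1$ on the set of all configurations.

Let us abbreviate the smallest cross-ratio by
\[
h(z,t):=H_{1,1}(z,t)=\frac{f(z,t)\,f(z+\one,t-2)}{f(z+e_1,t-1)\,f(z+e_2,t-1)}.
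\]

\begin{Lemma}\label{reverse}
For every $s\in\Z$, the sets $U_s$ and $D_s$ are nonempty, and
\[
P_{s+1}(U_s)=P_s(D_s)\cdot\prod_{v\in Q_s}\frac{h(v+d,\ell-s)}{h(v,-s)}.
\]
\end{Lemma}

\begin{proof}
Let $\cG$ be the set of families of vertex-disjoint paths with steps $e_1,e_2$, consisting of one path from $v$ to $v+d$ for each $v\in Q_s$. Translates of a single path form such a family, so $\cG$ is nonempty. (If $Q_s$ is empty, then $\cG$ consists of the empty family.)

Two down walks that meet stay together. Hence $\omega\in D_s$ if and only if its $\ell$-step down walks from the points of $Q_s+d$ trace out some $\Gamma\in\cG$. For a given $\Gamma$, this means that $\omega(z+e)=e$ for every step $z\to z+e$ of $\Gamma$. In the same way, $\omega\in U_s$ if and only if its $\ell$-step up walks from the points of $Q_s+\one$ trace out the translate $\Gamma+\one$ of some $\Gamma\in\cG$. This means that $\omega(z+\one)=e$ for every step $z\to z+e$ of $\Gamma$.

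In both cases the directions are prescribed at distinct points, and they are allowed because $\Gamma$ lies in $[0,m-1]\times[0,n-1]$. So $D_s$ and $U_s$ are nonempty, and
\begin{equation}\label{sums}
\begin{split}
P_s(D_s)&=\sum_{\Gamma\in\cG}\ \prod_{z\to z+e\text{ in }\Gamma}w_e\big(z+e,|z|-2s\big),\\
P_{s+1}(U_s)&=\sum_{\Gamma\in\cG}\ \prod_{z\to z+e\text{ in }\Gamma}w_e\big(z+\one,|z|-2s-1\big).
\end{split}
\end{equation}

We compare these sums term by term. For a step $z\to z+e$, put $t=|z|-2s$. Then
\begin{equation}\label{balance}
w_e(z+\one,t-1)\,h(z,t)=w_e(z+e,t)\,h(z+e,t+1),
\end{equation}
since, by the definitions of $w_e$ and $h$, both sides are equal to
\[
\frac{f(z,t)\,f(z+e+\one,t-1)}{f(z+e,t-1)\,f(z+\one,t)}.
\]
So the weight of this step in the second line of \eqref{sums} is $h(z+e,t+1)/h(z,t)$ times its weight in the first line. Along any path from $v\in Q_s$ to $v+d$, these ratios multiply to $h(v+d,\ell-s)/h(v,-s)$. The lemma follows.
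\end{proof}

\subsection{Third Step}

Put $\pi_s:=P_s(D_s)$. By Lemma \ref{dual} we have $P_{s+1}(U_s)=\pi_{s+1}$, so Lemma \ref{reverse} becomes
\begin{equation}\label{step}
\frac{\pi_{s+1}}{\pi_s}=\prod_{v\in Q_s}\frac{h(v+d,\ell-|v|)}{h(v,-|v|)}.
\end{equation}
For $s=-1$ and for $s=p+q$ the set $Q_s$ is empty, so $D_s$ contains all configurations and $\pi_s=1$. Multiplying \eqref{step} over $-1\le s<p+q$ therefore gives
\begin{equation}\label{product}
\prod_{v\in Q}h(v,-|v|)=\prod_{v\in Q}h(v+d,\ell-|v|).
\end{equation}
In a product $\prod_{v\in Q}h(z+v,t-|v|)$, the values of $f$ cancel except at the four corners, and what remains is $H_{p,q}(z,t)$. Thus \eqref{product} says that $H_{p,q}(0,0,0)=H_{p,q}(d,\ell)$, which is Theorem \ref{cross}.\qed

\begin{Example}
Let $(m,n)=(3,2)$, and let $f=1$ on the boundary. Put $a_t=f(1,1,t)$ for even $t$ and $a_t=f(2,1,t)$ for odd $t$, so that $a_{t+1}a_{t-1}=a_t+1$. Take $(p,q)=(2,1)$. The event $U_0$ says that the up walk from $(1,1)$ visits $(2,2)$, and $D_1$ says that the down walk from $(2,1)$ visits $(1,0)$. Each of them fails exactly when $\omega(1,1)=\omega(2,1)=e_1$. Here $\pi_0=\pi_2=1$, and the cases $s=0,1$ of \eqref{step} read
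\[
\frac{a_2}{a_1a_{-2}}=\pi_1=\frac{a_{-3}}{a_1a_{-2}}.
\]
So $a_2=a_{-3}$, which is the familiar period $5$ of this recurrence.
\end{Example}

\end{document}
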